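# Exact asymptotics of the supremum of a subordinated Gaussian process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a centered Gaussian process with stationary increments, from a class containing every fractional Brownian motion, and let $Y$ be an independent subordinator with non-zero Lévy measure. We find the exact asymptotics of $\mathbb P(\sup_{t\in[0,1]}X(Y_t)>u)$ as $u\to\infty$, with no further assumption on $Y$. For Hurst parameters $H<1/2$, the answer involves Pickands constants of stable regenerative sets and exhibits phase transitions in $H$. As an application, the tail of the supremum of fractional Laplace motion is shown to be asymptotic to $\max(1,\frac1{2H})$ times the tail of its terminal value. This settles the case $H\le1/2$, left open by Arendarczyk and Dębicki.

## 1. Introduction

Let $X$ be a centered Gaussian process with stationary increments, and let $Y$ be an independent non-decreasing process. The behavior of
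$$\mathbb P\Big(\sup_{t\in[0,1]}X(Y_t)>u\Big)\qquad\text{as }u\to\infty\tag{1}$$
is of interest in risk models with a random business time [9] and in hydrology, where fractional Brownian motion is run with a gamma clock [14].

For a continuous clock, (1) concerns the supremum of $X$ over the random interval $[0,Y_1]$. That problem was treated in [7] for regularly varying $Y_1$ and in [6] for Weibullian $Y_1$; see also [5]. If the clock jumps, $X$ is observed only on its range, and (1) lies between the tails of $X(Y_1)$ and of $\sup_{[0,Y_1]}X$. Arendarczyk and Dębicki [6] used these bounds to show that fractional Laplace motion with $H>1/2$ satisfies
$$\mathbb P\Big(\sup_{t\in[0,1]}X(Y_t)>u\Big)\sim\mathbb P(X(Y_1)>u).\tag{2}$$
For $H\le 1/2$ the bounds do not match. They obtained logarithmic asymptotics and conjectured that the exact ones depend on the jumps of the clock.

The results of Dębicki, Hashorva and Ji [9] on ruin under discontinuous clocks are also logarithmic. If $X$ is a Brownian motion, then $X(Y)$ is a Lévy process, and exact results are available for various classes of tails [3, 4, 8]. A Pickands constant of a random grid appears in the infinite-horizon ruin problem studied by Jasnovidov [12].

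In this paper we solve (1) for all subordinators that have jumps. Theorem 3.1 expresses the asymptotics through the one-dimensional laws of $Y$ and a family of concave functions $K_\theta$, which take the place of the Pickands constant. No moment or regularity condition is imposed on the Lévy measure. Corollary 3.2 shows that (2) always holds in the convex case, and gives a necessary and sufficient condition for it in the concave case. Section 4 evaluates the formula for fractional Brownian motion, and Section 5 treats fractional Laplace motion.

The proof decomposes the event in (1) according to the *last* visit above $u$. The large deviation of the clock takes place before this visit. Afterwards the clock behaves typically, so its tail never has to be estimated. We also use the classical conditioning argument of Pickands [15] and the shift identity of [13, 10]. Last-exceedance representations of the classical Pickands constant occur in [2].

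## 2. Notation and preliminary results

Let $\{X(t):t\ge0\}$ be a centered Gaussian process with stationary increments, continuous paths, $X(0)=0$ and variance function $\sigma^2\not\equiv0$. We assume one of the following:

- **(V1)** $\sigma^2$ is concave, $\sigma^2(t)/t\to0$ as $t\to\infty$, and $\sigma^2(t)/t^a$ is non-decreasing for some $a\in(0,1)$;
- **(V2)** $\sigma^2(t)=t$;
- **(V3)** $\sigma^2$ is convex and $\sigma^2(t)/t\to\infty$ as $t\to\infty$.

Under (V2) and (V3) we put $a=1$. Fractional Brownian motion (fBm) $B_H$, with $\sigma^2(t)=t^{2H}$, satisfies these conditions for $H<1/2$, $H=1/2$ and $H>1/2$, respectively. Condition (V3) covers the class studied in Theorem 3.1 of [6].

Let $Y\not\equiv0$ be a subordinator without killing, independent of $X$. It may have a drift. Its Lévy measure is $\nu$, and
$$\Phi(q)=-\log\mathbb Ee^{-qY_1},\qquad \Lambda(q)=\log\mathbb Ee^{qY_1}.$$
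The horizon $1$ is no restriction, since $Y_{St}$ is again a subordinator. With $\Psi$ the standard normal tail, put
$$G_s(u)=\mathbb P(X(Y_s)>u)=\mathbb E\,\Psi\Big(\frac u{\sigma(Y_s)}\Big),\qquad R(u)=\frac{\mathbb P(\sup_{t\le1}X(Y_t)>u)}{G_1(u)} .$$
Integrands containing $\Psi(u/\sigma(Y_s))$ are read as $0$ when $Y_s=0$.

For $\theta>0$ let $\Phi_\theta=\Phi(1/\sigma^{-1}(1/\theta))$. Under (V1), define
$$K_\theta(t)=\mathbb E\exp\Big(\sup_{s\le t}\big[\theta X(Y_s)-\tfrac12\theta^2\sigma^2(Y_s)\big]\Big).\tag{3}$$
Under (V2), define $K_\theta$ as the continuous function with
$$\int_0^\infty qe^{-qt}K_\theta(t)\,dt=\Big[\mathbb E\exp\Big(-\theta\sup_{s\le e_q}X(Y_s)\Big)\Big]^{-1},\qquad q>0,\tag{4}$$
where $e_q$ is an independent exponential time of rate $q$. Under (V3), put $K_\theta\equiv1$. The right derivative of $K_\theta$ is denoted by $\kappa_\theta$.

**Lemma 2.1.** *Assume (V1) or (V2). Then $K_\theta$ is well defined, continuous, non-decreasing and concave, with $K_\theta(0)=1$. The following hold, with $c,C>0$ depending only on $a$.*

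(i) *$\kappa_\theta(t)\le C\Phi_\theta\,(1\wedge t\Phi_\theta)^{a/2-1}$.*

(ii) *For each $\varepsilon>0$ there is $\eta>0$ with the following property. For every $\theta$ there is a function $E_\theta\ge0$ with $\int_0^\infty E_\theta\le\varepsilon$ such that*
$$|\kappa_{\theta'}(t)-\kappa_\theta(t)|\le\varepsilon\Phi_\theta+E_\theta(t)\qquad\text{for }t>0,\ |\theta'/\theta-1|\le\eta .$$

(iii) *Under (V1), $\kappa_\theta(\infty)\ge c\Phi_\theta$ and $0\le K_\theta(t)-t\kappa_\theta(\infty)\le C$.*

The proof is given in Section 6.1.

## 3. Main results

We first give the general form of the asymptotics, and then characterize (2).

**Theorem 3.1.** *Let $X$ satisfy (V1), (V2) or (V3), and let $Y$ be any independent subordinator with $\nu\ne0$. Then, as $u\to\infty$,*
$$\mathbb P\Big(\sup_{t\in[0,1]}X(Y_t)>u\Big)\sim G_1(u)+I(u),$$
*where*
$$I(u)=\int_0^1\mathbb E\Big[\Psi\Big(\frac u{\sigma(Y_s)}\Big)\,\kappa_{u/\sigma^2(Y_s)}(1-s)\Big]ds .$$

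The proof is given in Section 6.2. The integrand of $I(u)$ accounts for a last visit above $u$ at time $s$.

**Corollary 3.2.** *Let $\nu\neq0$.*

(i) *Under (V3), relation (2) holds.*

(ii) *Under (V1), the probability (1) is of the order $G_1(u)+J(u)$, where*
$$J(u)=\int_0^1\mathbb E\Big[\Psi\Big(\frac u{\sigma(Y_s)}\Big)\Phi_{u/\sigma^2(Y_s)}\Big]ds .$$
*Moreover, (2) holds if and only if $J(u)=o(G_1(u))$.*

The proof is given in Section 6.3. For fBm, the last factor in $J(u)$ is $\Phi(u^{1/H}Y_s^{-2})$.

## 4. The case of fBm

Let $X=B_H$, so that $\Phi_\theta=\Phi(\theta^{1/H})$. For $H<1/2$ and $\varrho\in(0,1]$, let $Y^\varrho$ be the subordinator with Laplace exponent $q^\varrho$, and put
$$\mathcal H_{H,\varrho}=\lim_{t\to\infty}\frac1t\,\mathbb E\exp\Big(\sup_{s\le t}\big[B_H(Y^\varrho_s)-\tfrac12(Y^\varrho_s)^{2H}\big]\Big),\qquad\mathcal H_{H,0}=1 .$$
The limit exists in $(0,\infty)$ by Lemma 2.1(iii). The constant $\mathcal H_{H,1}$ is $2^{-1/(2H)}$ times the classical Pickands constant.

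In the next two theorems, **$H<1/2$, $\nu\ne0$, and $\Phi$ is regularly varying at infinity with index $\varrho\in[0,1]$.**

**Theorem 4.1.** *Suppose that $\nu(x,\infty)\sim C_0x^\gamma e^{-\beta x^\alpha}$ with $C_0,\beta>0$, where either $\alpha\in(0,1)$, or $\alpha=1$ and $\gamma<-1$. Put $\ell=0$ in the first case and $\ell=\Lambda(\beta)$ in the second. Let*
$$\theta_u=u\Big(\frac{\alpha\beta}{Hu^2}\Big)^{2H/(\alpha+2H)}.$$

(i) *If $\alpha<2H$, then $R(u)\to1$.*

(ii) *If $\alpha=2H$, then $R(u)\to\int_0^1K_{\sqrt{2\beta}}(t)\,dt$.*

(iii) *If $\alpha>2H$, then $R(u)\sim1+\mathcal H_{H,\varrho}\,\Phi(\theta_u^{1/H})\int_0^1(1-t)e^{-\ell t}dt$.*

Here $Y_1$ is Weibullian, so $G_1(u)$ is given explicitly by Lemma 2.1 of [6].

**Theorem 4.2.** *Suppose that $\nu(x,\infty)=O(e^{-\beta x^\alpha})$ for some $\alpha>1$, $\beta>0$. Let $q=q_u$ solve $q\Lambda'(q)^{2H+1}=Hu^2$, and put $y_u=\Lambda'(q)$, $\theta_u=uy_u^{-2H}$. Then*
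$$G_1(u)\sim\Psi\Big(\frac u{y_u^H}\Big)e^{\Lambda(q)-qy_u}\sqrt{\frac{y_u}{(2H+1)q\Lambda''(q)}},\qquad R(u)\sim\int_0^\infty\Lambda(q)e^{-\Lambda(q)t}K_{\theta_u}(t)\,dt .$$
*Moreover, with $H_c=\dfrac{\varrho}{2(1+\varrho)}$:*

(i) *if $H>H_c$, then $R(u)\to1$;*

(ii) *if $H<H_c$, then*
$$R(u)\sim\mathcal H_{H,\varrho}\frac{\Phi(\theta_u^{1/H})}{\Lambda(q)}=u^{\frac{\varrho-2H(1+\varrho)}{H(1+2H)}+o(1)} .$$

**Example 4.1.** For a Poisson clock, (2) holds for every $H<1/2$. Adding a positive drift gives $\varrho=1$, and then (2) fails for $H<1/4$. For an inverse Gaussian clock, $R(u)$ is of order $u^{(1-2H)/(2H(1+2H))}$ for all $H<1/2$.

Both theorems rest on two lemmas. Put $g_u(t)=G_{1-t}(u)/G_1(u)$ for $t\le1$, and $g_u(t)=0$ for $t>1$. Consider the following concentration condition, for some $y_u\to\infty$:
$$\sup_{s\le1}\mathbb E\big[\Psi(uY_s^{-H});\,|Y_s/y_u-1|>\eta\big]=O(u^{-k})\,G_1(u)\quad\text{for all }\eta,k>0.\tag{5}$$

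**Lemma 4.3.** *Let $H\le1/2$, $\nu\ne0$ and $\theta_u=uy_u^{-2H}$.*

(i) *If $-\log\mathbb P(Y_1>x)\sim\beta x^\alpha$, then (5) holds with $y_u=(Hu^2/(\alpha\beta))^{1/(\alpha+2H)}$.*

(ii) *If (5) holds and $H<1/2$, then $R(u)\sim1+\int_0^1\kappa_{\theta_u}(t)g_u(t)\,dt$.*

(iii) *If (5) holds and $H=1/2$, then $R(u)\le1+o(1)+C(1+\Phi_{\theta_u})\int_0^1t^{-1/2}g_u(t)\,dt$.*

**Lemma 4.4.** *Let $H<1/2$. Let $g:[0,\infty)\to[0,1]$ be allowed to vary with $\theta$, and let $\zeta=\int g<\infty$.*

(i) *If $\zeta\Phi_\theta\to0$, then $\int\kappa_\theta g\to0$.*

(ii) *Let $\theta\to\infty$ and let $\Phi$ be regularly varying with index $\varrho$. If $\varrho=0$ or $\zeta\Phi_\theta\to\infty$, then $1+\int\kappa_\theta g\sim1+\mathcal H_{H,\varrho}\,\zeta\Phi_\theta$.*

The results of this section are proved in Sections 6.4 and 6.5.

## 5. Application to extremes of fractional Laplace motion

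Let $\Gamma_t$ be the gamma process, whose density at time $t$ is $x^{t-1}e^{-x}/\Gamma(t)$. The standard fractional Laplace motion is $L_H(t)=B_H(\Gamma_t)$; see [14].

**Proposition 5.1.** *Let $H\in(0,1]$, $S>0$ and $y_u=(Hu^2)^{1/(2H+1)}$. Then, as $u\to\infty$,*
$$\mathbb P\Big(\sup_{t\in[0,S]}L_H(t)>u\Big)\sim\max\Big(1,\frac1{2H}\Big)\,\mathbb P(L_H(S)>u),$$
*and*
$$\mathbb P(L_H(S)>u)\sim\sqrt{\frac H{2H+1}}\;\frac{y_u^{S-1}}{\Gamma(S)}\exp\Big(-\frac{2H+1}{2H}\,y_u\Big).$$

*Proof.* The second formula is Laplace's method for $\int\Psi(ux^{-H})x^{S-1}e^{-x}dx/\Gamma(S)$. For $H>1/2$, the first follows from Corollary 3.2(i).

Let $H\le1/2$ and $Y_t=\Gamma_{St}$. Then $\Phi(q)=S\log(1+q)$, so $\varrho=0$. By Lemma 4.3(i), condition (5) holds. Comparing gamma densities on the set $|x/y_u-1|\le\eta$, we obtain, uniformly in $t\in[0,1)$,
$$g_u(t)=(1+o(1))\frac{\Gamma(S)}{\Gamma(S-St)}\,y_u^{-St}+O(u^{-1}).$$
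Hence $\zeta=\int g_u\sim1/(S\log y_u)$. Also $\theta_u^{1/H}=H^{-1/(2H)}y_u^{1/(2H)-1}$.

If $H<1/2$, then $\theta_u\to\infty$ and $\zeta\Phi_{\theta_u}\to\frac1{2H}-1$. Lemmas 4.3(ii) and 4.4(ii) give $R(u)\to\frac1{2H}$. If $H=1/2$, then $\theta_u=\sqrt2$, and Lemma 4.3(iii) gives $R(u)\to1$. ∎

**Remark 5.1.** For $H<1/2$, a path that exceeds a high level ends above that level with limiting probability $2H$. For $H\le1/2$, the upper bound of [6] is never asymptotically attained, and the lower bound is attained only at $H=1/2$.

## 6. Proofs

We write $c,C$ for positive constants that may change from line to line. Since $\sigma(s)\le\sigma(z)(s/z)^{a/2}$ for $s\le z$, Dudley's entropy bound and Borell's inequality [1] give
$$\mathbb P\Big(\sup_{[0,z]}|X|>x\sigma(z)\Big)\le Ce^{-cx^2},\qquad x,z>0.\tag{6}$$
Applying (6) to the sets $\{z:2^ix\le\theta\sigma(z)<2^{i+1}x\}$, $i\ge0$, we get
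$$\mathbb P\Big(\sup_{z:\,\theta\sigma(z)\ge x}\big[\theta X(z)-\tfrac14\theta^2\sigma^2(z)\big]>-\tfrac18x^2\Big)\le Ce^{-cx^2},\qquad x\ge1.\tag{7}$$
Here $c,C$ depend only on $a$. Fix $M\ge3$ such that the right side of (7) is at most $1/2$ at $x=M$.

### 6.1. Proof of Lemma 2.1

Fix $\theta$, and put
$$d=\sigma^{-1}(M/\theta),\qquad\tau=\inf\{r:Y_r\ge d\}.$$
We have $1\le d/\sigma^{-1}(1/\theta)\le M^{2/a}$, so $c\Phi_\theta\le\Phi(1/d)\le\Phi_\theta$. From $\mathbb Ee^{-Y_r/d}=e^{-r\Phi(1/d)}$ we obtain
$$\mathbb P(\tau\le r)\le\mathbb E(1\wedge Y_r/d)\le2r\Phi_\theta,\qquad\mathbb P(\tau>r)\le e^{1-cr\Phi_\theta}.\tag{8}$$
Iterating $\tau$ cuts $[0,t]$ into $N(t)$ intervals, on each of which $Y$ moves by less than $d$. Each interval lasts longer than $1/(4\Phi_\theta)$ with probability at least $1/2$. Thus $\mathbb EN(t)^2\le C(1+t\Phi_\theta)^2$.

Let $\lambda=0$ under (V1) and $\lambda=\theta^2/2$ under (V2). In both cases $\lambda d\le C$. Put
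$$Z(z)=\theta X(z)-\tfrac12\theta^2\sigma^2(z)+\lambda z .$$
By (6),
$$\mathbb E\sup_{[0,d]}e^{2|Z|}\le C,\qquad\mathbb E\sup_{[0,z]}Z^2\le C(z/d)^a\quad(z\le d).\tag{9}$$
Let $\mathcal T$ be a non-negative functional with $\mathcal T(bf)=b\mathcal T(f)$ for $b>0$. Then
$$\mathbb E\,\mathcal T(e^{Z(y+\cdot)})=e^{\lambda y}\,\mathbb E\,\mathcal T(e^{Z(\cdot)}).\tag{10}$$
Indeed, by the Cameron–Martin formula, $Z(y+\cdot)-Z(y)$ has the law of $Z$ under the probability density $e^{Z(y)-\lambda y}$.

For bounded non-empty sets $A,A'\subset[0,\infty)$ we write
$$m_\theta(A,A')=\mathbb E\big(e^{\sup_AZ}-e^{\sup_{A'}Z}\big)_+ .$$
When the sets depend on $Y$, this expectation is over $X$ only.

*Step 1: the last-exit identity.* For $r\le t$ put $F_r^t=\sup_{r\le s\le t}e^{Z(Y_s)}$. This function of $r$ is non-increasing and right-continuous. Let $\mu_t=-dF^t$ on $(0,t]$. For the moment, define
$$K_\theta(t)=1+\mathbb E\int_{(0,t]}e^{-\lambda Y_{r-}}\mu_t(dr).\tag{11}$$
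Under (V1), this equals $1+\mathbb E(F_0^t-F_t^t)=\mathbb EF_0^t$, which is (3). Relation (4) is verified in Step 5.

Apply (9) and (10) on each of the $N(t)$ intervals. This bounds the conditional expectation of the integral in (11), given $Y$, by $CN(t)$. In particular, $K_\theta$ is finite.

Let $D$ be an event determined by $Y$ up to time $r_1$. The Markov property of $Y$ and (10) give
$$\mathbb E\Big[1_D\int_{(r_1,r_2]}e^{-\lambda Y_{r-}}\mu_t(dr)\Big]=\mathbb P(D)\big(K_\theta(t-r_1)-K_\theta(t-r_2)\big).\tag{12}$$
This is immediate for $r_2=t$, and follows for $r_2<t$ by subtraction.

For $t'>t\geq r$ we have $F^{t'}_r=F^t_r\vee F^{t'}_t$, so $\mu_{t'}\le\mu_t$ on $(0,t]$. By (12) with $r_1=0$, the increments of $K_\theta$ are non-negative and non-increasing. Hence $K_\theta$ is non-decreasing and concave. Also $K_\theta(0+)=1$, because $Y$ a.s. does not jump at $t$ and so $\mu_t(\{t\})=0$.

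By the monotone class theorem, (12) extends to non-negative predictable integrands. Take the integrand $e^{\lambda Y_{r-}}1_{\{r\le T\}}$, where $T\le t$ is a stopping time of $Y$. We obtain
$$\mathbb E(F_0^t-F_T^t)=\mathbb E\int_0^Te^{\lambda Y_r}\kappa_\theta(t-r)\,dr.\tag{13}$$
For $T>0$, the left side equals $\mathbb E\,m_\theta\big(Y[0,T),Y[T,t]\big)$, where $Y[\cdot,\cdot]$ denotes the image of a time interval.

*Step 2: proof of (i).* Let $h\le1/(4\Phi_\theta)$, and use (13) with $t=h$ and $T=\tau\wedge h$. By (8), the right side is at least $(K_\theta(h)-1)/2$.

If $\tau>h$, then $F_0^h-F_T^h$ is at most the oscillation of $e^Z$ on $[0,Y_h]$. Otherwise it is at most $\sup_{[0,d]}e^Z$. By (9), (8) and Jensen's inequality,
$$K_\theta(h)-1\le C\,\mathbb E(1\wedge Y_h/d)^{a/2}\le C(h\Phi_\theta)^{a/2}.\tag{14}$$
Now (i) follows by concavity.

*Step 3: proof of (ii).* Let $\omega(\eta)$ be the supremum of $|m_{\theta'}(A,A')-m_\theta(A,A')|$ over all $\theta$, $|\theta'/\theta-1|\le\eta$, $A\subset[0,d]$ and $A'$. We claim that $\omega(\eta)\to0$ as $\eta\to0$.

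Let $Z'$ correspond to $\theta'$. By (9) and its analogue for $Z'$, it suffices to show for each fixed $Q$ that
$$\sup_{z\ge0}\big|e^{Z'(z)\wedge Q}-e^{Z(z)\wedge Q}\big|\to0$$
in probability, uniformly in $\theta$. Under (V2) this is clear, since $Z'=(\theta'/\theta)Z$. Under (V1), choose $j$ large. By (7), both exponentials are small on $[jd,\infty)$ with probability close to $1$. On $[0,jd]$, the difference $Z'-Z$ tends to $0$ by (6). This proves the claim.

Let $h=\varepsilon/\Phi_\theta$ with $\varepsilon$ small, and let $t\ge h$. Use (13) for both $\theta$ and $\theta'$, with the same $T=\tau\wedge h$. By (8), $\mathbb E[e^{\lambda Y_r};\tau>r]=1+O(\varepsilon)$ for $r\le h$, and likewise for $\theta'$. Therefore
$$K_{\theta'}(t)-K_{\theta'}(t-h)=(1+O(\varepsilon))\big(K_\theta(t)-K_\theta(t-h)\big)+O(\omega(\eta)).$$
By concavity, for $t>h$,
$$|\kappa_{\theta'}(t)-\kappa_\theta(t)|\le\big[\kappa_\theta(t-h)-\kappa_\theta(t+h)\big]+C\varepsilon\,\kappa_\theta(t-h)+C\omega(\eta)\Phi_\theta/\varepsilon .$$
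The integral of the bracket over $t>h$ is at most $K_\theta(2h)-1\le C\varepsilon^{a/2}$. By (i), $\kappa_\theta$ is at most $C\Phi_\theta$ plus a function with integral at most $C$. On $(0,h]$, both $\kappa_\theta$ and $\kappa_{\theta'}$ are bounded by $C\Phi_\theta^{a/2}t^{a/2-1}$, whose integral there is at most $C\varepsilon^{a/2}$. Choosing $\eta$ with $\omega(\eta)\le\varepsilon^2$ and renaming $\varepsilon$ proves (ii).

*Step 4: proof of (iii).* Assume (V1). By the choice of $M$, we have $m_\theta(A,A')\ge c$ whenever $0\in A$ and $A'\subset[d,\infty)$. So (13) gives
$$\mathbb E\int_0^{\tau\wedge t}\kappa_\theta(t-r)\,dr\ge c\,\mathbb P(\tau\le t).\tag{15}$$
Letting $t\to\infty$ and using (8), we get $\kappa_\theta(\infty)\mathbb E\tau\ge c$. Thus $\kappa_\theta(\infty)\ge c\Phi_\theta$.

Put $W(A)=\mathbb E\sup_Ae^Z$. By (10), $W$ is translation invariant. Let $A\subset[0,y]$ and $A'\subset[y+jd,\infty)$, with $j\ge0$. Cover $[0,y]$ by intervals of length $d$, starting from the right, and shift each to the origin by (10). Then (7), (9) and the Cauchy–Schwarz inequality give
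$$\begin{aligned}0\le W(A)+W(A')-W(A\cup A')&=\mathbb E\min\Big(\sup_Ae^Z,\sup_{A'}e^Z\Big)\\&\le\sum_{i\ge j}\mathbb E\min\Big(\sup_{[0,d]}e^Z,\sup_{[id,\infty)}e^Z\Big)\le C\sum_{i\ge j}e^{-ci^a}.\end{aligned}\tag{16}$$
Taking $j=0$, we find $K_\theta(t+s)\ge K_\theta(t)+K_\theta(s)-C$. Hence $t\kappa_\theta(\infty)\ge K_\theta(t)-C$. The other inequality in (iii) follows from concavity.

*Step 5: proof of (4).* Assume (V2), and suppose first that $\nu$ has bounded support. Put $\xi=X(Y)$ and $\bar\xi_t=\sup_{s\le t}\xi_s$. With $T=t$, identity (13) reads
$$\mathbb Ee^{\theta\bar\xi_t}=e^{\Lambda(\lambda)t}+\int_0^te^{\Lambda(\lambda)r}\kappa_\theta(t-r)\,dr .$$
For $q>\Lambda(\lambda)$, it follows that the left side of (4) equals $\mathbb Ee^{\theta\bar\xi_{e_q}}/\mathbb Ee^{\theta\xi_{e_q}}$.

By the Wiener–Hopf factorization [16, Section 45] and symmetry, $\xi_{e_q}$ is distributed as the difference of two independent copies of $\bar\xi_{e_q}$. This proves (4) for large $q$, and hence for all $q>0$ by analyticity.

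For general $\nu$, remove the jumps larger than $n$. The new clock agrees with $Y$ on $[0,t]$ with probability tending to $1$. The bound on $\mathbb EN(t)^2$ holds uniformly in $n$. So (11) and both sides of (4) converge as $n\to\infty$. ∎

### 6.2. Proof of Theorem 3.1

For $y>0$ put $v=u/\sigma(y)$ and $\theta=u/\sigma^2(y)$. Under (V1) and (V2), let $d=d(y)$ be as in Section 6.1. Under (V3), define $d$ by
$$\theta^2\big(\sigma^2(y+d)-\sigma^2(y)\big)=2,$$
and put $m_\theta\equiv0$. In all cases, subadditivity or superadditivity of $\sigma^2$ gives
$$\theta^2\sigma^2(d)\le C,\qquad\theta^2\big(\sigma^2(y+d)-\sigma^2(y)\big)\le C,\qquad\frac{\sigma^2(y+d)}{\sigma^2(y)}\le1+\frac C{v^2}.\tag{17}$$
Fix $L\ge1$. By concavity or convexity, uniformly for $0<z\le L$ as $y\to\infty$,
$$\frac{\sigma^2(y+z)-\sigma^2(y)}{\sigma^2(z)}\to0\ \text{ under (V1)},\qquad\frac{\sigma^2(y+z)-\sigma^2(y)}{\sigma^2(z)}\to\infty\ \text{ under (V3)}.\tag{18}$$

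**Lemma 6.1.** *For all large $v$, we have $\mathbb P(\sup_{[y,y+d]}X>u)\le C\Psi(v)$. Moreover, as $y,v\to\infty$,*
$$\mathbb P\Big(\sup_{y+A}X>u,\ \sup_{y+A'}X\le u\Big)=\Psi(v)\big(m_\theta(A,A')+o(1)\big),$$
*uniformly over non-empty sets $A\subset[0,d\wedge L]$ and $A'\subset[\sup A,L]$.*

*Proof.* Put $\Delta(z)=X(y+z)-X(y)$, $\mathcal N=X(y)/\sigma(y)$ and
$$k(z)=\theta^2\operatorname{Cov}(\Delta(z),X(y))=\tfrac12\theta^2\big(\sigma^2(y+z)-\sigma^2(y)-\sigma^2(z)\big).$$
Given $X(y)=u+x/\theta$, the process $\theta(X(y+\cdot)-u)$ has the law of $x+U_x$, where
$$U_x(z)=\theta\Delta(z)+k(z)\big(1+x/v^2-\mathcal N/v\big).$$
The probability in the lemma therefore equals
$$\frac{e^{-v^2/2}}{\sqrt{2\pi}\,v}\int_{\mathbb R}e^{-x-x^2/(2v^2)}\,\mathbb P\Big(\sup_AU_x>-x\ge\sup_{A'}U_x\Big)dx .$$
By (17), $|k|\le C$ on $[0,d]$. By (6), for large $v$ and $x<0$ we have $\mathbb P(\sup_{[0,d]}U_x>-x)\le Ce^{-cx^2}$. This proves the first assertion. It also allows us to restrict the integral to $|x|\le Q$, with an error that is uniformly small for large $Q$.

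Under (V1) and (V2), construct $Z$ from $\Delta$, which has the law of $X$. Note that
$$m_\theta(A,A')=\int_{\mathbb R} e^{-x}\,\mathbb P\Big(\sup_AZ>-x\ge\sup_{A'}Z\Big)dx .$$
Under (V2), $U_x=Z$, and we are done.

Under (V1), (18) gives $U_x(z)=\theta\Delta(z)-\frac12\theta^2\sigma^2(z)(1+o(1))$. The $o(1)$ is in probability, uniformly in $z\le L$ and $|x|\le Q$. Fix $\eta\in(0,1)$ and then a large $j$. By (7), with probability close to $1$, both $U_x$ and $Z$ are below $-Q-1$ on $[jd,L]$, and they differ by less than $\eta$ on $[0,jd\wedge L]$. The two events in question can then differ only if $-x$ is within $\eta$ of $\sup_AZ$ or of $\sup_{A'}Z$. Such $x$ form a set of measure at most $4\eta$, and the assertion follows.

Under (V3), put $b(z)=\frac12\theta^2(\sigma^2(y+z)-\sigma^2(y))$. This function is increasing, and $b(d)=1$. By (18), $\theta^2\sigma^2(z)=o(b(z))$ on $(0,L]$. Let $z_0=\sup A$ and $z_1\in A'$. By (6), in probability,
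$$\sup_AU_x\le b(z_0)+o(1),\qquad U_x(z_1)\ge b(z_1)-o(1)(1+b(z_1))\ge b(z_0)-o(1).$$
So, up to an event of vanishing probability, $x$ is confined to an interval of vanishing length. ∎

*Proof of Theorem 3.1.* Write $G=G_1(u)$. Fix large constants $y_0$ and $V$, and put $y_1=\sigma^{-1}(u/V)$. Define
$$\tau_0=\inf\{s:Y_s\ge y_0\},\qquad\tau_{k+1}=\inf\{s:Y_s\ge Y_{\tau_k}+d(Y_{\tau_k})\}.$$
Let $n$ be the first index with $\tau_n\ge1$ or $Y_{\tau_n}\ge y_1$. For fixed $u$, it is bounded by a constant.

Put $\mathcal M_r=\sup_{r\le s\le1}X(Y_s)$. We telescope $1_{\{\mathcal M_0>u\}}-1_{\{\mathcal M_1>u\}}$ along the times $\tau_k\wedge1$, $k\le n$, and split the integral $I(u)$ at the same times. This gives an initial part, $n$ blocks and a final part.

*The initial part.* Since $\nu\ne0$, the variable $Y_1$ is unbounded, and therefore $\log G=o(u^2)$. The probability of the initial part is at most $\mathbb P(\sup_{[0,y_0]}X>u)$, which is $o(G)$ by (6).

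By Lemma 2.1(i),
$$\kappa_\theta(t)\le C\big(\Phi_\theta+\Phi_\theta^{a/2}\big)t^{a/2-1},\qquad t\le1.\tag{19}$$
Also $\Phi_\theta\le C(1+\theta^{2/a})$, and $\theta\le v^2$ for $u\ge1$. So the part of $I(u)$ with $Y_s<y_0$ is at most
$$C\sup_{v\ge u/\sigma(y_0)}(1+v^{4/a})\Psi(v)=o(G).$$

*The final part.* This part is present only if $\tau_n<1$. That event has probability at most $\mathbb P(Y_1\ge y_1)\le G/\Psi(V)$.

Condition on $Y$ up to time $\tau_n$, with $y=Y_{\tau_n}\ge y_1$. The process must visit both sides of $u$ during $[\tau_n,1]$. For any $L'$, the probability of this is at most
$$\mathbb P(Y_1>L')+\mathbb P\Big(\sup_{[0,L']}|X|>\sqrt u\Big)+\mathbb P\big(|X(y)-u|\le\sqrt u\big).$$
The last term is at most $V/\sqrt u$. Letting $u\to\infty$ and then $L'\to\infty$ shows that the probability of the final part is $o(G)$.

For $Y_s\ge y_1$ we have $\theta\le V^2/u$, so $\Phi_\theta\to0$ uniformly. By (19), the final part of $I(u)$ is also $o(G)$.

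*One block.* Condition on $Y$ up to time $\tau_k$, on the event $k<n$. Put $y=Y_{\tau_k}$, $t=1-\tau_k$ and $\Psi_k=\Psi(v)$. Then $y\ge y_0$ and $v\ge V$. Below, $Y$ denotes the restarted clock, $\tau$ its passage time of $d$, and $T=\tau\wedge t$.

Let $P_k$ and $I_k$ be the conditional contributions of the block to the probability and to the integral. Put
$$m_k=\mathbb E\,m_\theta\big(Y[0,T),Y[T,t]\big).$$
By (9), $m_\theta(A,A')\le C$ for $A\subset[0,d]$. Using both assertions of Lemma 6.1, we get
$$|P_k-\Psi_km_k|\le\big(o(1)+C\,\mathbb P(Y_1>L)\big)\Psi_k,\tag{20}$$
where $o(1)$ refers to $y_0,V\to\infty$ with $L$ fixed.

We show that (20) also holds with $I_k$ in place of $P_k$. Under (V3), $I_k=m_k=0$. Otherwise,
$$I_k=\mathbb E\int_0^T\Psi\Big(\frac u{\sigma(y+Y_r)}\Big)\kappa_{u/\sigma^2(y+Y_r)}(t-r)\,dr,\qquad m_k=\mathbb E\int_0^Te^{\lambda Y_r}\kappa_\theta(t-r)\,dr,$$
where the second formula is (13).

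By (17) and (18), the ratio $\Psi(u/\sigma(y+z))/\Psi(v)$ is bounded for $z\le d$, and equals $e^{\lambda z}+o(1)$ for $z\le d\wedge L$. By (17), $\sigma^2(y+Y_r)/\sigma^2(y)\to1$ uniformly for $r<T$. Lemma 2.1(ii) and $\mathbb E\tau\le C/\Phi_\theta$ thus allow us to replace the subscript of $\kappa$ by $\theta$, at a cost $o(\Psi_k)$.

It remains to consider times $r<T$ with $Y_r>L$. They occur only if $d>L\ge1$. In that case $\Phi_\theta\le C$ and $K_\theta(1)\le C$, so their contribution is at most $C\,\mathbb P(Y_1>L)\Psi_k$.

Consequently, given $\varepsilon>0$, we may choose $L$ and then $y_0,V$ so that in every block
$$|P_k-\Psi_km_k|\le\varepsilon\Psi_k,\qquad|I_k-\Psi_km_k|\le\varepsilon\Psi_k.\tag{21}$$

*Summation.* Put $\Sigma=\mathbb E\sum_{k<n}\Psi_k$, which is finite. We claim that $\Sigma\le C(G+I(u))$, with $C$ independent of all small $\varepsilon$.

Under (V2) and (V3), the value of $v^2$ drops by at least $c$ from one block to the next. Since $\Psi(x)e^{x^2/2}$ is decreasing, the terms $\Psi_k$ grow geometrically. They are bounded by $\Psi(u/\sigma(Y_1))$, where $Y$ is again the original clock. So $\Sigma\le CG$.

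Under (V1), at most one block on each path has $\tau_{k+1}>1$. Such blocks contribute at most $G$ to $\Sigma$. By (15), the conditional probability that $\tau_{k+1}\le1$ is at most $Cm_k$. Hence, by (21),
$$\Sigma\le G+C\,\mathbb E\sum_{k<n}\Psi_km_k\le G+C\big(I(u)+\varepsilon\Sigma\big).$$
This proves the claim.

Combining the three parts, we obtain
$$\big|\mathbb P(\mathcal M_0>u)-G-I(u)\big|\le o(G)+C\varepsilon\,(G+I(u)).$$
Since $\varepsilon$ is arbitrary, the theorem follows. ∎

### 6.3. Proof of Corollary 3.2

Part (i) is Theorem 3.1 with $\kappa_\theta\equiv0$.

For (ii), Lemma 2.1(iii) gives $I\ge cJ$. For the upper bound, put $p=a/2$ and $\phi(t)=\Phi_{u/\sigma^2(Y_{1-t})}$. This function is non-decreasing in $t$. Fix $\varepsilon\in(0,1)$ and let $t_*=\sup\{t\le1:t\phi(t)\le\varepsilon\}$.

For $t<t_*$ we have $t\phi(t)\le\varepsilon t/t_*$. By Lemma 2.1(i), the integral of $\kappa_{u/\sigma^2(Y_{1-t})}(t)$ over $(0,t_*)$ is at most $C\varepsilon^p$ on every path. For $t>t_*$, this integrand is at most $C\varepsilon^{p-1}\phi(t)$. Since $\Psi(u/\sigma(Y_s))\le\Psi(u/\sigma(Y_1))$, we conclude that
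$$cJ\le I\le C\varepsilon^pG_1+C\varepsilon^{p-1}J .$$
Both assertions now follow from Theorem 3.1. ∎

### 6.4. Proofs of Lemmas 4.3 and 4.4

Put $f(x)=\Psi(ux^{-H})$ for $x>0$, and $f(x)=0$ for $x\le0$.

*Proof of Lemma 4.3.* (i) Both $f$ and $Y$ are non-decreasing. So the expectation in (5) is at most
$$\mathbb Ef\big(Y_1\wedge(1-\eta)y_u\big)+\mathbb E\big[f(Y_1);Y_1>(1+\eta)y_u\big].$$
On the other hand, $G_1(u)\ge f(y_u)\mathbb P(Y_1>y_u)$. Locally uniformly in $z>0$,
$$-\log\big[f(y_uz)\,\mathbb P(Y_1>y_uz)\big]\sim\beta y_u^\alpha\Big(z^\alpha+\frac\alpha{2H}z^{-2H}\Big).$$
The expression in parentheses has its unique minimum at $z=1$, and tends to infinity at both ends. Splitting the range of $z$ into finitely many intervals bounds the two expectations by $e^{-cy_u^\alpha}G_1(u)$.

(ii), (iii) The part of $I(u)$ with $Y_s<1$ is $o(G_1)$, as in Section 6.2. For $Y_s\ge1$, (19) gives $\kappa_{u/\sigma^2(Y_s)}(t)\le Cu^{1/H}t^{a/2-1}$. The same bound holds for $\kappa_{\theta_u}$. By (5), we may therefore restrict to $|Y_s/y_u-1|\le\eta$, both in $I(u)$ and in $\int\kappa_{\theta_u}(1-s)G_s(u)\,ds$.

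Now (iii) follows from (19). If $H<1/2$ and $\eta$ is small, Lemma 2.1(ii) and (iii) show that the two restricted integrals differ by at most
$$\varepsilon G_1\Big(1+\Phi_{\theta_u}\int g_u\Big)\le C\varepsilon G_1\Big(1+\int\kappa_{\theta_u}g_u\Big).$$
This proves (ii). ∎

*Proof of Lemma 4.4.* Since $\kappa_\theta$ is non-increasing, $\int\kappa_\theta g\le K_\theta(\zeta)-1$. Thus (i) follows from (14).

For (ii), let $W$ be the functional in (16) for $\theta=1$. By self-similarity,
$$K_\theta(t/\Phi_\theta)=\mathbb E\,W(\tilde Y[0,t]),\qquad\tilde Y_r=\theta^{1/H}Y_{r/\Phi_\theta}.$$
The Laplace exponent $\tilde\Phi$ of $\tilde Y$ satisfies $\tilde\Phi(1)=1$ and $\tilde\Phi(q)\to q^\varrho$. The variables $W(\tilde Y[0,t])$ are uniformly integrable, since they are bounded by $CN(t)$ for the clock $\tilde Y$.

If $\varrho>0$, then $\tilde Y$ converges in law to $Y^\varrho$ in the Skorokhod topology. The closed ranges on $[0,t]$ then converge in law for the Hausdorff metric, in which $W$ is continuous. Hence
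$$K_\theta(t/\Phi_\theta)\to\mathcal K(t):=\mathbb EW(Y^\varrho[0,t]).$$

If $\varrho=0$, then $\tilde\Phi(2q)-\tilde\Phi(q)\to0$. So, for each $L$, the drift of $\tilde Y$ and $\int_0^Lx\,\tilde\nu(dx)$ tend to $0$, and consequently $\tilde\nu(L,\infty)\to1$. The range thus consists asymptotically of $1+\mathrm{Poisson}(t)$ clusters, with vanishing diameters and diverging gaps. By (16), $K_\theta(t/\Phi_\theta)\to\mathcal K(t):=1+t$.

In both cases $\mathcal K(t)/t\to\mathcal H_{H,\varrho}$. By Lemma 2.1(iii), letting $\theta\to\infty$ and then $t\to\infty$ gives $\kappa_\theta(\infty)\sim\mathcal H_{H,\varrho}\Phi_\theta$. The same lemma gives
$$0\le\int(\kappa_\theta-\kappa_\theta(\infty))\,g\le C,$$
which settles the case $\zeta\Phi_\theta\to\infty$.

If $\varrho=0$, split this integral at $h=1/\Phi_\theta$. Since $\kappa_\theta(h)\le(K_\theta(h)-1)/h$, it is at most
$$\big(K_\theta(h)-1-h\kappa_\theta(\infty)\big)(1+\zeta\Phi_\theta)=o(1+\zeta\Phi_\theta).$$
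This completes the proof. ∎

### 6.5. Proofs of Theorems 4.1 and 4.2

*Proof of Theorem 4.1.* The tail of $\nu$ is subexponential if $\alpha<1$, and convolution equivalent with rate $\beta$ if $\alpha=1$ and $\gamma<-1$. For such Lévy measures, [11] and [17] give
$$\mathbb P(Y_s>x)\sim s\,e^{\ell s}\,\nu(x,\infty)\qquad\text{for each }s>0 .$$
So Lemma 4.3(i) and (ii) apply. In $G_s(u)=\int\mathbb P(Y_s>x)\,df(x)$, bounded $x$ contribute negligibly. Hence $g_u(t)\to(1-t)e^{-\ell t}$ for $t\in[0,1)$.

In the three cases we have $\theta_u\to0$, $\theta_u=\sqrt{2\beta}$ and $\theta_u\to\infty$, respectively. Cases (i) and (iii) follow from Lemma 4.4. In case (ii), dominated convergence gives
$$R(u)\to1+\int_0^1(1-t)\kappa_{\sqrt{2\beta}}(t)\,dt=\int_0^1K_{\sqrt{2\beta}}(t)\,dt .\qquad∎$$

*Proof of Theorem 4.2.* Write $y=y_u$, and evaluate $\Lambda$ and its derivatives at $q=q_u$. Since $\Lambda'(q)\ge ce^{cq}$, we have $q=O(\log y)$ and $y=u^{2/(2H+1)+o(1)}$.

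Fix $p>1/(\alpha-1)$. For each $k$, the integral $\int_{x>q^p}x^ke^{qx}\nu(dx)$ stays bounded. Therefore $\Lambda''$ and $\Lambda'''$ are at most $y^{1+o(1)}$. Using $xe^{qx}\le(x+1/q)(e^{qx}-1)$, we also get $y\le(q^p+1)\Lambda+O(1)$. Convexity gives $\Lambda\le qy$.

Choose $\delta>0$ with $\nu(2\delta,\infty)>0$. The drift and the jumps smaller than $\delta$ contribute $O(e^{q\delta})=o(y)$ to $\Lambda'$, so $\Lambda''\ge cy$. In summary,
$$\Lambda=y^{1+o(1)},\qquad cy\le\Lambda''\le y^{1+o(1)},\qquad\Lambda'''\le y^{1+o(1)} .$$

Put
$$\psi(x)=\frac{f(x)e^{-qx}}{f(y)e^{-qy}},\qquad w^2=\frac y{(2H+1)q}.$$
The function $\psi$ is log-concave. The equation defining $q$, together with Taylor's formula, gives $\psi(y+wx)\to e^{-x^2/2}$. Consequently $\psi(y+wx)\le Ce^{-|x|}$, and the total variation of $\psi$ is bounded.

Under the exponential tilting with parameter $q$,
$$G_s(u)=e^{s\Lambda-qy}f(y)\,\mathbb E_q\psi(Y_s),$$
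and $Y_s$ has mean $sy$ and variance $s\Lambda''$. Apply the Berry–Esseen inequality to ever finer sums of increments of $Y$. For $s\ge1/2$, it shows that the Kolmogorov distance from $Y_s$ to the corresponding normal law is at most
$$C\Lambda'''/(\Lambda'')^{3/2}\le y^{-1/2+o(1)} .$$
Since $w^2=o(\Lambda'')$, we obtain, uniformly for $1-s\le y^{-3/4}$,
$$\mathbb E_q\psi(Y_s)\sim w/\sqrt{\Lambda''}=y^{o(1)} .$$

This proves the formula for $G_1(u)$. It also shows that $g_u(t)\sim e^{-\Lambda t}$ uniformly for $t\le y^{-3/4}$, and that $g_u(t)\le y^{o(1)}e^{-\Lambda t}$ for all $t$. Finally, $\psi(x)\le Ce^{-\eta y/w}$ for $|x-y|>\eta y$, which gives (5).

By Lemma 2.1(i), times $t>y^{-3/4}$ contribute $o(1)$ to both $\int\kappa_{\theta_u}g_u$ and $\int\kappa_{\theta_u}(t)e^{-\Lambda t}dt$. Lemma 4.3(ii) therefore yields
$$R(u)\sim1+\int_0^\infty\kappa_{\theta_u}(t)e^{-\Lambda t}dt=\int_0^\infty\Lambda e^{-\Lambda t}K_{\theta_u}(t)\,dt .$$
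We have $\theta_u^{1/H}=y^{1/(2H)-1+o(1)}$, so
$$\Phi_{\theta_u}/\Lambda=y^{\varrho(1/(2H)-1)-1+o(1)} .$$
The limiting exponent is negative for $H>H_c$ and positive for $H<H_c$. Lemma 4.4 with $g(t)=e^{-\Lambda t}$ completes the proof. ∎
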